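\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bM}{\bar M}
\newcommand{\bR}{\bar R}
\newcommand{\bn}{\bar\nabla}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Semi-parallel and pseudo-parallel hypersurfaces in symmetric spaces and in Einstein manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pseudo-parallel hypersurfaces in Einstein manifolds of dimension at least five with nonzero scalar curvature and irreducible non-generic holonomy. It follows that a complete manifold of this kind contains no semi-parallel hypersurface. We also determine the semi-parallel and pseudo-parallel hypersurfaces in all simply connected Riemannian symmetric spaces.
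\end{abstract}

\section{Introduction}
Let $M$ be a hypersurface in a Riemannian manifold $\bM$, with shape operator $A$ and curvature tensor $R$. Put $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. One calls $M$ \emph{pseudo-parallel} if there is a function $f$ on $M$ such that
\[
R(X,Y)\cdot A=f\,(X\wedge Y)\cdot A,\quad X,Y\in TM,
\]
and \emph{semi-parallel} if this holds with $f=0$. Away from the umbilical points, $f$ is unique and smooth.

Denote by $Q^p_c$ the simply connected real space form of dimension $p$ and curvature $c$. Its semi-parallel hypersurfaces were found by Deprez \cite{deprez} and Dillen \cite{dillen}, and its pseudo-parallel hypersurfaces by Asperti, Lobos and Mercuri \cite{alm}. For $Q^p_c\times\R$, the two problems were solved in \cite{vv,ckv} and in \cite{lt} respectively. For complex space forms the answer is as follows.

\begin{theorem}[\cite{lo,ortega}]\label{thm:lo}
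In a non-flat complex space form of complex dimension at least two, the pseudo-parallel real hypersurfaces are the open parts of geodesic spheres, of horospheres and of tubes around totally geodesic complex hyperplanes. None of them is semi-parallel.
\end{theorem}

In rank two, Loo obtained the next result by playing the K\"ahler structure against the quaternionic K\"ahler structure.

\begin{theorem}[\cite{loo}]\label{thm:loo}
For $m\geq3$, no real hypersurface of the complex two-plane Grassmannian $G_2(\C^{m+2})$ is semi-parallel.
\end{theorem}

Lee and Suh \cite{ls} proved the same for Hopf hypersurfaces in complex quadrics. Totally umbilical hypersurfaces, which are trivially semi-parallel, are understood in more general ambient spaces; see \cite{chen,nik} for symmetric spaces. Jentsch, Moroianu and Semmelmann \cite{jms} ruled out extrinsic hyperspheres in quaternionic K\"ahler manifolds of nonzero scalar curvature, and left their existence in complete K\"ahler manifolds undecided. A related intrinsic problem, that of locally symmetric hypersurfaces in symmetric spaces, was recently solved in \cite{knt2}.

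We say that $\bM$ has \emph{special holonomy} if its restricted holonomy group is irreducible and is not the full special orthogonal group. Our first result places Theorem~\ref{thm:loo} in this setting. The hypersurface need not be complete.

\begin{theorem}\label{thm:main}
A complete Einstein manifold of dimension at least five, with nonzero scalar curvature and special holonomy, contains no semi-parallel hypersurface.
\end{theorem}

We derive it from a local classification, which also shows that completeness cannot be dropped. When $\bM$ is K\"ahler and $N$ is a unit normal to $M$, we write $\xi=-JN$ and $D=\xi^\perp\subset TM$.

\begin{theorem}\label{thm:local}
Let $\bM$ be a manifold of dimension at least five with special holonomy and $\Ric=\kappa\la\,,\ra$, $\kappa\neq0$. Let $M$ be a pseudo-parallel hypersurface in $\bM$. Then $\bM$ is locally K\"ahler, $M$ has constant principal curvatures, $A\xi=\alpha\xi$, and either
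\begin{enumerate}
\item[(I)] $A=\lambda\neq0$ on $D$; or
\item[(II)] $D=V\oplus JV$, with $A=0$ on $V$, $A=\mu$ on $JV$, and $\alpha\mu=-\kappa$.
\end{enumerate}
Locally, $(\bM,M)$ is the model \eqref{eq:modelI} or \eqref{eq:modelII} respectively, and all these models satisfy the hypotheses. The semi-parallel ones are those of type \emph{(II)} and those of type \emph{(I)} with $\alpha=\lambda$.
\end{theorem}

Theorem~\ref{thm:local} fails for $\kappa=0$, as cones with holonomy $G_2$ show. We do not treat Ricci-flat manifolds or non-symmetric K\"ahler--Einstein surfaces. For symmetric spaces, however, no restriction is needed.

\begin{theorem}\label{thm:sym}
Let $M$ be a pseudo-parallel hypersurface in a simply connected Riemannian symmetric space $\bM$. Near each point of a dense open subset, $M$ is an open part of a product $M'\times\bM''\subset\bM'\times\bM''=\bM$. Here $\bM''$ is a point unless $M'$ is semi-parallel, and $M'\subset\bM'$ is one of the following:
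\begin{enumerate}
\item[(a)] a pseudo-parallel hypersurface in $Q^p_c$ or in $Q^p_c\times\R$;
\item[(b)] a totally umbilical hypersurface in the conformally flat space $Q^p_c\times Q^q_{-c}$;
\item[(c)] a hypersurface in Theorem~\ref{thm:lo};
\item[(d)] $\{(y+h(x)n(y),x)\}\subset\R^k\times Q^p_c$, where $y$ runs over a round hypersphere (any curve, if $k=2$) with unit normal $n$, and the graph of $h$ is totally umbilical in $\R\times Q^p_c$;
\item[(e)] a hypersurface of constant curvature in $Q^p_{c_1}\times Q^q_{c_2}$, $c_1c_2\neq0$;
\item[(f)] $\{\sqrt{|c_1|}\,t_1+\sqrt{|c_2|}\,t_2=0\}\subset Q^p_{c_1}\times Q^q_{c_2}$, $c_1c_2>0$. Here $t_i$ is the signed distance from a totally umbilical hypersurface of the $i$-th factor with constant principal curvature $k_i$ with respect to $\grad t_i$, and either $k_1k_2=c_1\sqrt{c_2/c_1}$, or $k_1=k_2$ and $c_1=c_2=-k_1^2$.
\end{enumerate}
Conversely, all these hypersurfaces are pseudo-parallel. If $M$ is semi-parallel, then $M'$ is semi-parallel and belongs to \emph{(a)} or \emph{(b)}.
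\end{theorem}

The hypersurfaces in (a) are listed in the papers cited above, and those in (e) in \cite{knt1}.

Sections 2 and 3 collect the structure equations and turn pseudo-parallelism into a condition on the holonomy algebra of $\bM$. Section 4 deals with quaternionic K\"ahler manifolds and irreducible symmetric spaces. Theorems~\ref{thm:main} and \ref{thm:local} are proved in Section 5, and Theorem~\ref{thm:sym} in Section 6. Section 7 records a consequence for recurrent hypersurfaces.

\section{Hypersurfaces in Einstein manifolds}
Manifolds are connected. We write $T=T_xM$ and denote by $\h$ the holonomy algebra of $\bM$ at $x$. It contains all curvature operators $\bR(X,Y)$ of $\bM$. With $\bn_XN=-AX$, the equations of Gauss and Codazzi are
\begin{align*}
R(X,Y)Z&=(\bR(X,Y)Z)^\top+(AX\wedge AY)Z,\\
\bR(X,Y)N&=(\nabla_YA)X-(\nabla_XA)Y .
\end{align*}
We work on small open subsets of $M$ where the subspaces under discussion have constant dimension, and where each of the finitely many functions under discussion vanishes either identically or nowhere. Every nonempty open set contains such a subset, and we shrink without comment.

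In the rest of this section $\bM$ is Einstein with constant $\kappa\neq0$.

\begin{lemma}\label{lem:umb}
If $\dim M\geq2$ and $A=\lambda I$, then $0\neq\bR(T,N)\subset T\wedge N$. In particular, $\h$ contains an element of rank two.
\end{lemma}
\begin{proof}
The trace of the Codazzi equation gives $d\lambda=0$. Hence $\bR(T,T)N=0$, and the inclusion follows by pair symmetry. Also $\Ric(N,N)\neq0$.
\end{proof}

Einstein metrics are real analytic \cite{dk}, so local and restricted holonomy agree. Let $g_t$ be the pull-back of the metric by $x\mapsto\exp(tN_x)$. The next lemma is the usual uniqueness for the Cauchy problem (cf. \cite{koiso}).

\begin{lemma}\label{lem:cauchy}
\emph{(a)} As long as it is defined, $g_t$ is determined by $g_0$, $A$ and $\kappa$.

\emph{(b)} Suppose $M=M_1\times M_2$, where $M_1$ has positive dimension and is Einstein with constant $\kappa$. If the second fundamental form is pulled back from $M_2$, then $\bM$ is locally reducible.
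\end{lemma}
\begin{proof}
At each point $g_t$ is analytic in $t$, since it is given by Jacobi fields along a geodesic. Its Taylor coefficients are determined recursively by the Einstein equation
\[
\ddot g=2\Ric(g)-2\kappa g+\dot gg^{-1}\dot g-\tfrac12\trace(g^{-1}\dot g)\dot g .
\]
This proves (a). In (b), induction shows that all coefficients of positive order are pulled back from $M_2$. Thus $M_1$ is a factor of $dt^2+g_t$.
\end{proof}

\section{Linked principal curvatures}
The following lemma is the operator form of the sectional curvature identity used in \cite[Section 4]{loo}. Here $\bM$ is arbitrary.

\begin{lemma}\label{lem:basic}
$M$ is pseudo-parallel with function $f$ if and only if
\begin{equation}\label{eq:basic}
\bR(X,Y)\in(f-\lambda\mu)X\wedge Y+T\wedge N
\end{equation}
whenever $AX=\lambda X$, $AY=\mu Y$ and $\lambda\neq\mu$.
\end{lemma}
\begin{proof}
The operators $R(Z,U)-fZ\wedge U$ commute with $A$ exactly when they preserve its eigenspaces. By pair symmetry this means that $R(X,Y)=fX\wedge Y$ for all $X,Y$ as above. Now apply the Gauss equation.
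\end{proof}

From now on $M$ is pseudo-parallel. Two distinct principal curvatures $\lambda,\mu$, or their eigenspaces, are called \emph{linked} if $\lambda\mu\neq f$, and \emph{unlinked} otherwise. Note that
\begin{equation}\label{eq:two}
\text{if $\lambda$ is unlinked to two other principal curvatures, then $\lambda=f=0$.}
\end{equation}

\begin{lemma}\label{lem:AB}
At a non-umbilical point, one of the following holds.
\begin{enumerate}
\item[(A)] $T=V\oplus W$ with $V,W\neq0$ and $\bR(V,W)\subset T\wedge N$. Either $V,W$ are unlinked eigenspaces, or $f=0$ and $\{V,W\}=\{\ker A,\operatorname{im}A\}$.
\item[(B)] $T$ is the orthogonal sum of at least two \emph{blocks}. Each block is an eigenspace or, only if $f\neq0$, a sum of two unlinked eigenspaces. Eigenspaces in different blocks are linked.
\end{enumerate}
In case \emph{(B)}, let $V$ be a block and $W$ its orthogonal complement in $T$. Then
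\begin{enumerate}
\item[(B1)] for $X\in V$ and $Y\in W$, there is $b\in T$ with $X\wedge Y+b\wedge N\in\h$;
\item[(B2)] independent vectors $Z,U\in T$ with $Z\wedge U\perp\h$ lie both in $V$ or both in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f=0$ and $\ker A\neq0$, we have (A) by \eqref{eq:basic}. Otherwise the unlinked pairs are disjoint by \eqref{eq:two}, and there are none if $f=0$. This defines the blocks, and a single block gives (A). Statement (B1) follows from \eqref{eq:basic} by linearity. In (B2), it shows that $Z\wedge U\in\Lambda^2V\oplus\Lambda^2W$. Having rank two, $Z\wedge U$ lies in one summand.
\end{proof}

\section{Quaternionic K\"ahler manifolds and irreducible symmetric spaces}
If $\bM$ is Einstein with $\kappa\neq0$ and $\h$ has no element of rank two, then $M$ has a non-umbilical point by Lemma~\ref{lem:umb}. Moreover $\bR(V,W)=0$ in case (A). Both proofs in this section start from this observation.

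\begin{theorem}\label{thm:qk}
A quaternionic K\"ahler manifold of dimension $4m\geq8$ with nonzero scalar curvature contains no pseudo-parallel hypersurface.
\end{theorem}
\begin{proof}
Let $J_1,J_2,J_3$ be a canonical basis of the quaternionic structure $\mathfrak J$. The algebra $\h\subset\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ normalizes $\mathfrak J$. By \cite[Chapter 14]{besse}, there is a constant $\nu\neq0$ such that
\begin{equation}\label{eq:qk}
[\bR(X,Y),J_a]=\nu\{\la J_{a+2}X,Y\ra J_{a+1}-\la J_{a+1}X,Y\ra J_{a+2}\}.
\end{equation}
An element of $\h$ has rotation speeds $t\pm s_1,\dots,t\pm s_m$, so its rank is not two.

\medskip
\textbf{Case (A).} By \eqref{eq:qk}, $J_aV\perp W$. So the tangential part $\phi_a$ of $J_a$ preserves $V$ and $W$, and its kernel $\R J_aN$ lies in one of them. Say $J_1N\in W$. Applying $\phi_2$ and $\phi_3$, we get $\mathfrak JN\subset W$, and hence $\mathfrak JV=V$. For a unit $X\in V$, the operator $E=\bR(X,J_3X)$ annihilates $W$ by the Bianchi identity. Thus $[E,J_1]J_3N=0$, whereas $[E,J_1]=\nu J_2$.

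\medskip
\textbf{Case (B).} Let $\pi$ be the projection onto $\mathfrak D=(\R N+\mathfrak JN)^\perp$, and let $E=X\wedge Y+b\wedge N$ be as in (B1), with $X,Y\neq0$. Since $\pi EJ_aN=J_a\pi EN$, the restriction of $\pi E$ to $\mathfrak JN$ has rank $0$ or $3$. It equals the restriction of $\pi(X\wedge Y)$, so it vanishes. Therefore $X,Y$ lie both in $\mathfrak D$ or both in $\mathfrak JN$. As $X\in V$ and $Y\in W$ are arbitrary, $T=\mathfrak D$ or $T=\mathfrak JN$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:irr}
An irreducible symmetric space containing a pseudo-parallel hypersurface is a real or complex space form.
\end{theorem}
\begin{proof}
Here $\h$ is the isotropy algebra and is spanned by the curvature operators. Thus $\bR(Z,U)=0$ if and only if $Z\wedge U\perp\h$. In view of Theorem~\ref{thm:qk}, we must exclude the Cayley planes and the spaces of rank at least two.

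For the Cayley planes, a nonzero element of $\h=\mathfrak{spin}(9)$ has the eight rotation speeds $\frac12(t_1\pm t_2\pm t_3\pm t_4)$, of which at most four vanish. Its rank is at least eight, so only case (A) has to be considered.

Let the rank of $\bM$ be at least two, and suppose $E=X\wedge Y\in\h$. Fix a maximal abelian subspace $\mathfrak a\subset T_x\bM$, and a nonzero vector $Z_j$ in each of its finitely many root hyperplanes. Since $\la E\mathfrak a,\mathfrak a\ra=0$, the operator $E$ annihilates a hyperplane of $\mathfrak a$. If it annihilates a regular vector, it annihilates all of $\mathfrak a$. Hence it annihilates some $Z_j$. The same applies to $k^{-1}Ek$, for $k$ in the connected isotropy group. By analyticity, there is one $j$ with $EkZ_j=0$ for all $k$, and irreducibility gives $E=0$. So $\h$ has no element of rank two.

\medskip
\textbf{Case (A).} Let $X\in V$ and $Y\in W$. By the Bianchi identity, the form $(Z,U)\mapsto\la\bR(Z,X)Y,U\ra$ is symmetric and vanishes for $Z\in T$. Its trace is $\Ric(X,Y)=0$, so it is zero. Thus $E=\bR(X,N)$ annihilates $W$, and likewise $F=\bR(Y,N)$ annihilates $V$. It follows that
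\[
EN\in V,\quad FN\in W,\quad [E,F]=-EN\wedge FN\in\h .
\]
Hence $EN=0$ or $FN=0$. So $\bR(\cdot,N)N$ vanishes on $V$ or on $W$, say on $V$. The curvature operator of $\bM$ is semidefinite, so $\bR(V,N)=0$. Then $\bR(V,V^\perp)=0$ and $V$ is $\h$-invariant, a contradiction.

\medskip
\textbf{Case (B).} Suppose first that $\dim V,\dim W\geq2$. Take $E=X\wedge Y+b\wedge N\in\h$ with $X,Y\neq0$. Its rank is not two, so $b\notin\R X+\R Y$. Choose $Z\in T$ orthogonal to $X,Y$, with $Z\notin V\cup W$ and $\la b,Z\ra\neq0$. As the rank of $\bM$ is at least two, there is a nonzero $U\perp Z$ with $\bR(Z,U)=0$. Then $0=\la EZ,U\ra=-\la b,Z\ra\la N,U\ra$. So $U\in T$, contrary to (B2).

Otherwise, by symmetry of (B1), we may assume $V=\R X$ with $|X|=1$. For $Y\in W$, there is a unique element
\[
E_Y=X\wedge Y+(PY+\beta(Y)X)\wedge N\in\h,\quad PY\in W,
\]
and it depends linearly on $Y$. The map $P$ has no real eigenvector $Y$, since $E_Y$ would then have rank two. Take a nonzero $Z\in W$ and a nonzero $U\perp Z$ with $\bR(Z,U)=0$. The vectors $E_YZ=\la Y,Z\ra X-\la Y,P^tZ\ra N$ span $\R X+\R N$, so $U\in W$. Now the equations $\la[E_Y,E_{Y'}]Z,U\ra=0$ read
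\[
Z\wedge U+P^tZ\wedge P^tU=0 .
\]
So $P^t$ preserves a plane and has determinant $-1$ on it. This gives a real eigenvalue, a contradiction.
\end{proof}

\section{Pseudo-parallel hypersurfaces in K\"ahler--Einstein manifolds}
In this section $\bM$ is a locally irreducible K\"ahler--Einstein manifold of complex dimension $m\geq3$, with $\kappa\neq0$. We use the notation
\[
JX=\phi X+\eta(X)N,\quad \omega(X,Y)=\la JX,Y\ra,\quad \sigma=\xi\wedge N,\quad \C V=V+JV .
\]
Recall that $\nabla_X\xi=\phi AX$, $\bR(JX,Y)=-\bR(X,JY)$ and $\trace(J\bR(X,Y))=2\kappa\omega(X,Y)$. The elements of $T\wedge N$ commuting with $J$ are the multiples of $\sigma$, and $\trace(J\sigma)=2$. Hence, for $X,Y\in T_x\bM$,
\begin{equation}\label{eq:K1}
\bR(X,Y)\in T\wedge N\quad\Longrightarrow\quad\bR(X,Y)=\kappa\omega(X,Y)\sigma .
\end{equation}
If $V,W\subset T$ and $\bR(V,W)\subset T\wedge N$, the Bianchi identity then gives
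\begin{equation}\label{eq:K2}
\bR(X,X')Y=\kappa\{\eta(X)\omega(X',Y)-\eta(X')\omega(X,Y)\}N,\quad X,X'\in V,\ Y\in W .
\end{equation}

\begin{lemma}\label{lem:alg}
\emph{(a)} If two linked eigenspaces have nonzero projections to $D$, then these projections lie in one complex line.

\emph{(b)} If $Z\in T_x\bM$ and $\bR(T,T)Z=0$, then $Z\in\C\xi$.
\end{lemma}
\begin{proof}
Let $X,Y$ lie in linked eigenspaces, with projections $X_D,Y_D$ to $D$. By \eqref{eq:basic}, $X_D\wedge Y_D$ commutes with $J$, which gives (a). In (b), pair symmetry and \eqref{eq:K1} give $\bR(Z,U)=\kappa\omega(Z,U)\sigma$ for all $U$. For $X\in D$, we obtain
\[
0=\bR(X,\xi)Z=-\bR(\xi,Z)X-\bR(Z,X)\xi=\kappa\omega(Z,X)N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $\cH\subset D$ be a $J$-invariant distribution with $\bR(\cH,\cH^\perp)=0$, the complement being taken in $T\bM$. If $A\cH=0$, or if $\bR(T,T)N\neq0$, then $\cH=0$.
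\end{lemma}
\begin{proof}
All $\bR(X,Y)$ preserve $\cH$. By the Bianchi identity, $\bR(\cH,\cH)$ annihilates $\cH^\perp$ and $\bR(\cH^\perp,\cH^\perp)$ annihilates $\cH$. Since $\kappa\neq0$, the vectors $\bR(\cH,\cH)\cH$ span $\cH$.

For $Z\in T$, define the complex linear map $\Phi_Z:\cH\to\cH^\perp$ by $\Phi_ZU=(\bn_ZU)_{\cH^\perp}$. Differentiating the invariance of $\cH$ and using the second Bianchi identity, we get
\[
\sum_{\text{cyclic}}\{\bR(X,Y)\Phi_Z-\Phi_Z\bR(X,Y)\}=0\ \text{ on }\cH,\quad X,Y,Z\in T .
\]
Taking $X,Y\in\cH$ and $Z\perp\cH$ gives $\Phi_Z=0$. Taking $Z\in\cH$ and $X,Y\perp\cH$ gives $\bR(X,Y)\Phi_Z=0$. Hence $\bR(T,T)\Phi_Z=0$ for all $Z$. If some $\Phi_Z\neq0$, its image is $\C\xi$ by Lemma~\ref{lem:alg}(b). Then $\bR(T,T)N=0$, and $A\cH\neq0$ because $\la\Phi_ZU,N\ra=\la Z,AU\ra$. This is excluded.

So $\cH$ is parallel along $M$ and $A\cH=0$. By the Gauss equation, it is tangent to a local factor of $M$ with Einstein constant $\kappa$. By the Codazzi equation, $\nabla_XA=0$ for $X\in\cH$. Lemma~\ref{lem:cauchy}(b) now gives $\cH=0$.
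\end{proof}

\begin{lemma}\label{lem:char}
Suppose $T$ is the sum of two unlinked eigenspaces $V,W$, with eigenvalues $\lambda,\mu$. If $\eta(V)\neq0$ and $\omega(V\cap D,W)\neq0$, then $\lambda=0$ or $V\cap JV=0$.
\end{lemma}
\begin{proof}
For sections $X,X'$ of $V$ and $Y\in W$, the Codazzi equation and \eqref{eq:K2} give
\[
(\lambda-\mu)\la[X,X'],Y\ra=\kappa\{\eta(X)\omega(X',Y)-\eta(X')\omega(X,Y)\}.
\]
By the hypotheses, $[X,V]\subset V$ if and only if $\eta(X)=0$ and $\omega(X,W)=0$, that is, $X\in V\cap JV$. So $V\cap JV$ is involutive, by the Jacobi identity. For a section $X$ of it, $0=\eta([X,JX])=-2\lambda|X|^2$.
\end{proof}

\subsection{The case: $\xi$ is not principal}
\begin{lemma}\label{lem:hopf}
This case does not occur.
\end{lemma}
\begin{proof}
Every eigenspace has nonzero projection to $D$. By Lemma~\ref{lem:alg}(a), case (B) would make $D$ a complex line. So we are in case (A).

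Suppose there are at least three principal curvatures. Then $f=0$, and the eigenspaces in $W=\operatorname{im}A$ are pairwise linked. Hence $W\subset\R\xi+L$ for a complex line $L\subset D$. Since $\dim W\geq2$ and $A\xi\neq0$, we have $\C W=\C\xi+L$. The nonzero space $\cH=(\C W)^\perp$ lies in $\ker A$. By \eqref{eq:K1}, $\bR(\cH,W)=0$, so $\bR(\cH,\cH^\perp)=0$. This contradicts Lemma~\ref{lem:split}.

Thus $V$ and $W$ are eigenspaces, and $\eta$ vanishes on neither. Put $V_0=V\cap D$ and $W_0=W\cap D$. Let $Z\in\C V_0\cap\C W_0$ and $E\in\bR(V,V)$. By \eqref{eq:K2}, $EZ$ lies in $\C\xi$ and is orthogonal to $W$, so $EZ\in\R N$. The same holds for $JZ$, whence $EZ=0$. Similarly $\bR(W,W)Z=0$, and $\bR(V,W)Z=0$ by \eqref{eq:K1}. Lemma~\ref{lem:alg}(b) gives $Z=0$. Therefore
\[
\dim\C V_0+\dim\C W_0\leq2m-2,\quad\text{while}\quad\dim V_0+\dim W_0=2m-3 .
\]
So one of $V_0,W_0$, say $W_0$, is $J$-invariant.

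Write $W=W_0\oplus\R e$ with a unit vector $e\perp W_0$. Then $\eta(e)\neq0$ and $0\neq\phi e\in V_0$. We have $\C V=W_0^\perp$, and \eqref{eq:K1} gives $\bR(W_0,V)=0$ and $\bR(e,\phi e)N\neq0$. By Lemma~\ref{lem:split}, $W_0=0$. Now $\cH=V\cap JV=(\C e+\C\xi)^\perp$ has dimension $2m-4>0$. Lemma~\ref{lem:char} gives $AV=0$. Hence $Ae=\mu e$ with $\mu\neq0$, $f=0$, and $R(T,T)e=0$.

Let $v=\xi-\eta(e)e\neq0$. For $X\in V$, the $V$-component of the Codazzi equation for $(X,e)$ is
\[
\mu\nabla_Xe=\kappa\la\phi e,X\ra v .
\]
The second Bianchi identity gives $\sum_{\text{cyclic}}R(X,X')\nabla_{X''}e=0$. Take $X\in\cH$, $X'\in\cH+\R v$ and $X''=\phi e$. We get $R(X,X')v=0$, so $\bR(X,X')v\in\R N$. By \eqref{eq:K2}, $\bR(X,X')$ annihilates $e$ and hence $Je$. Since $\la Je,N\ra\neq0$, it follows that $\bR(X,X')v=0$.

Thus $\bR(X,X')$ annihilates $\cH^\perp=\C e+\C v$. As $\bR(X,e)=0$ and $\bR(X,JX')=-\bR(JX,X')$, this holds for all $X\in\cH$ and $X'\in T_x\bM$. By pair symmetry, $\bR(\cH,\cH^\perp)=0$. This contradicts Lemma~\ref{lem:split}.
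\end{proof}

\subsection{The case: $A\xi=\alpha\xi$}
Let $X,Y\in D$ with $AX=\lambda X$ and $AY=\mu Y$. Since $(\nabla_XA)\xi=(X\alpha)\xi+(\alpha-A)\phi AX$, the Codazzi equation gives
\begin{equation}\label{eq:H1}
\la\bR(X,Y)N,\xi\ra=\{2\lambda\mu-\alpha(\lambda+\mu)\}\omega(X,Y).
\end{equation}
If $\lambda\neq\alpha$, then
\begin{equation}\label{eq:H2}
\bR(X,\xi)=(f-\alpha\lambda)(X\wedge\xi+JX\wedge N).
\end{equation}
Indeed, the difference $E$ of the two sides lies in $T\wedge N$, commutes with $J$, and has $\trace(JE)=0$. If also $\mu=\lambda$, then \eqref{eq:H2} and the Bianchi identity show that the left side of \eqref{eq:H1} is $2(f-\alpha\lambda)\omega(X,Y)$. Thus
\begin{equation}\label{eq:H3}
(f-\lambda^2)\omega(X,Y)=0\quad\text{if }\lambda=\mu\neq\alpha .
\end{equation}

\begin{lemma}
$A|_D$ has either one eigenvalue or two unlinked eigenvalues.
\end{lemma}
\begin{proof}
Suppose $A|_D$ has linked eigenvalues $\lambda,\mu$. By Lemma~\ref{lem:alg}(a), their eigenspaces in $D$ span a complex line $L$, and any further eigenvalue of $A|_D$ is unlinked to both. By \eqref{eq:two}, $f=0$ and $A$ vanishes on $\cH=D\cap L^\perp\neq0$. Also $\bR(\cH,L)=0$ by \eqref{eq:K1}.

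If $\alpha\neq0$, then $\bR(\cH,\xi)=0$ by \eqref{eq:H2}, contrary to Lemma~\ref{lem:split}. If $\alpha=0$, then $\bR(L,\xi)=0$, so $\bR(L,L)\xi=0$. Now \eqref{eq:H1} gives $\lambda\mu=0=f$, again a contradiction. Finally, three pairwise unlinked eigenvalues are excluded by \eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:I}
If $A=\lambda$ on $D$, then $\lambda$ and $\alpha$ are constant and $\lambda\neq0$. Locally, $\xi$ is tangent to the fibres of a Riemannian submersion onto a K\"ahler--Einstein manifold $B$, whose K\"ahler form and Einstein constant satisfy
\begin{equation}\label{eq:kB}
d\eta=2\lambda\omega_B,\quad \kappa_B=\kappa+2\alpha\lambda+(2m-2)\lambda^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $X\in D$, we have
\begin{equation}\label{eq:I}
\bR(X,\xi)=\lambda(\lambda-\alpha)(X\wedge\xi+JX\wedge N).
\end{equation}
This follows from \eqref{eq:H2} and \eqref{eq:H3} if $\alpha\neq\lambda$, and from Lemma~\ref{lem:umb} and \eqref{eq:K1} if $\alpha=\lambda$. Lemma~\ref{lem:split} with $\cH=D$ shows that $\lambda\neq0$, so $[D,D]$ and $D$ span $TM$. By \eqref{eq:I} and the symmetries of $\bR$, we have $\bR(D,D)N\perp D$ and $\bR(D,\xi)N\perp\xi$. The Codazzi equation then gives $X\lambda=X\alpha=0$ for $X\in D$. Hence $\lambda$ and $\alpha$ are constant.

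Since $\nabla\xi=\lambda\phi$, the field $\xi$ is Killing and $d\eta=2\lambda\omega$ on $M$. So $J|_D$ descends to the local quotient $B$. It is parallel there, because the connection induced on $D$ preserves it. By \eqref{eq:I} and the Gauss equation, the Ricci curvature of $M$ on $D$ is $\kappa+2\alpha\lambda+(2m-4)\lambda^2$. By O'Neill's formula, that of $B$ is larger by $2\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:II}
If $A|_D$ has two eigenvalues, then $M$ is of type \emph{(II)} with $\mu$ constant. Locally, $M$ is isometric to $\{(x,y)\in\R^m\times\R^m:|y|=1/|\mu|\}$, in such a way that $\xi=(y/|y|,0)$ and $JV$ is tangent to the sphere factor.
\end{lemma}
\begin{proof}
Let $D=V\oplus W$ be the eigenspaces, with eigenvalues $\lambda,\mu$, so that $f=\lambda\mu$. We first show that $V\cap JV=0$. The same argument applies to $W$.
\begin{enumerate}
\item[(i)] If $\lambda\notin\{0,\alpha\}$, then $\omega(V,V)=0$ by \eqref{eq:H3}.
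\item[(ii)] If $\lambda=0\neq\alpha$, put $\cH=V\cap JV=(\C W+\C\xi)^\perp$. By \eqref{eq:K1} and \eqref{eq:H2}, Lemma~\ref{lem:split} applies and gives $\cH=0$.
\item[(iii)] If $\lambda=\alpha$, then $W\cap JW=0$ by (i) and (ii), so $\omega(V,W)\neq0$. Comparing \eqref{eq:K1} with \eqref{eq:H1} gives $\kappa=\lambda(\mu-\lambda)$, so $\lambda\neq0$. Now apply Lemma~\ref{lem:char} to $V+\R\xi$ and $W$.
\end{enumerate}
Therefore $\C V=\C W=D$. By \eqref{eq:K2}, $\bR(V,V)$ and $\bR(W,W)$ annihilate $D$. Hence
\begin{equation}\label{eq:DD}
\bR(X,Y)=\kappa\omega(X,Y)\sigma\quad\text{for all }X,Y\in D .
\end{equation}
With \eqref{eq:H1}, this gives $\{2\lambda(\lambda-\alpha)-\kappa\}\omega(V,V)=0$. So $\omega(V,V)=0$ in (ii) and (iii) too. Likewise $\omega(W,W)=0$. Thus $W=JV$, $\dim V=m-1\geq2$, and $\kappa=2\lambda\mu-\alpha(\lambda+\mu)$.

By \eqref{eq:DD}, $\la(\nabla_XA)Y,Z\ra$ is totally symmetric on $D$. For sections $X,X',X''$ of $V$, it follows that $X\lambda=0$ and
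\[
(\lambda-\mu)\la\nabla_XX',JX''\ra=\la X,X'\ra\,d\lambda(JX'').
\]
The left side is symmetric in $X',X''$, since $\omega(X',X'')=0$. As $\dim V\geq2$, both sides vanish. The same holds for $W$. Hence $\lambda,\mu$ are constant along $D$, and $\nabla_ZV\perp W$ for $Z\in D$. This also holds for $Z=\xi$. To see it we may assume $\lambda\neq\alpha$, and then \eqref{eq:H2} and the Codazzi equation give, for $Y\in W$,
\[
\lambda(\mu-\alpha)\omega(X,Y)=(\lambda-\mu)\la\nabla_\xi X,Y\ra+\lambda(\mu-\alpha)\omega(X,Y).
\]

So $V$ is parallel for the connection induced on $D$. By \eqref{eq:DD}, the curvature of this connection at $X,Y\in D$ is $AX\wedge AY+JAX\wedge JAY$. For $X\in V$ and $Y=JX$, it equals $2\lambda\mu X\wedge JX$. Hence $\lambda\mu=0$, say $\lambda=0$. Then $\alpha\mu=-\kappa$. Since $\eta([X,JX])=-\mu|X|^2$, the function $\mu$ is constant.

Finally, $\nabla\xi=\phi A$ takes values in $V$, so $V+\R\xi$ and $W$ are parallel in $M$. By \eqref{eq:H2}, \eqref{eq:DD} and the Gauss equation, the corresponding factors have constant curvatures $0$ and $\mu^2$. As a map into the unit sphere of $\R^m$, $\xi$ is constant along the flat factor and is a homothety of ratio $|\mu|$ on the other. This gives the last assertion.
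\end{proof}

\subsection{The two models}
Both constructions go back to Calabi \cite{calabi2,calabi1}.

\medskip
\textbf{Type (I).} Given $\lambda\neq0$ and $\alpha$, take a K\"ahler--Einstein manifold $B$ of complex dimension $m-1$ and, locally, a connection form $\eta$ on $B\times\R$, such that \eqref{eq:kB} holds. Where $s,\Theta>0$, the metric
\begin{equation}\label{eq:modelI}
\frac{ds^2}{4\lambda^2\Theta(s)}+\Theta(s)\eta^2+s\,g_B,\qquad
2\lambda^2(s^{m-1}\Theta)'=s^{m-1}(\kappa_B-\kappa s),\quad\Theta(1)=1,
\end{equation}
is K\"ahler--Einstein with constant $\kappa$. The level sets of $s$ have principal curvatures $\lambda\sqrt\Theta/s$ on $D$ and $\lambda\Theta'/\sqrt\Theta$ on $\xi$. On $M=\{s=1\}$ these are $\lambda$ and $\alpha$.

From $\nabla\xi=\lambda\phi$ and $(\nabla_X\phi)Y=\eta(Y)AX-\la AX,Y\ra\xi$, we get $R(X,\xi)=\lambda^2X\wedge\xi$. So $M$ is pseudo-parallel, and it is semi-parallel exactly when $\alpha=\lambda$. The other level sets are pseudo-parallel for the same reason. Since $\kappa\neq0$, $\Theta/s$ is not constant, so some level set near $M$ is not umbilical. There the operators \eqref{eq:I} generate $\mathfrak{su}(m)$. Thus the holonomy is special.

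\medskip
\textbf{Type (II).} Given $r_0>0$, let $u(r)$ solve
\[
u''(u'/r)^{m-1}=e^{-2\kappa u},\quad u(r_0)=0,\quad u'(r_0)=r_0 .
\]
Regard $u$ as a function of $y$, where $x+iy\in\C^m$ and $r=|y|$. Put $\tau=\la dx,y\ra/r$. The K\"ahler metric
\begin{equation}\label{eq:modelII}
\sum u_{jk}(dx_jdx_k+dy_jdy_k)=u''(dr^2+\tau^2)+\frac{u'}r(|dx|^2-\tau^2)+ru'g_{S^{m-1}}
\end{equation}
is Einstein with constant $\kappa$, because $\det(u_{jk})=e^{-2\kappa u}$. We have $u''(r_0)=1$ and $u'''(r_0)=-2\kappa r_0$. So $M=\{r=r_0\}$ has the metric and shape operator of Lemma~\ref{lem:II}, with $\mu=1/r_0$.

The curvature of $M$ is carried by the sphere factor, on which $A$ is scalar. Hence $M$ is semi-parallel. By \eqref{eq:K1}, $\sigma\in\h$. For $Y\in JV$ we have $R(Y,\xi)=0$, and as in \eqref{eq:H2} we get $\bR(Y,\xi)=\kappa(Y\wedge\xi+JY\wedge N)$. These operators and $\sigma$ generate $\mathfrak u(m)$, so the holonomy is special.

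\subsection{Proof of Theorem~\ref{thm:local}}
By Berger's theorem \cite[Chapter 10]{besse}, a manifold with special holonomy which is not Ricci-flat is locally symmetric, locally quaternionic K\"ahler or locally K\"ahler. By Theorems~\ref{thm:qk} and \ref{thm:irr}, $\bM$ is locally K\"ahler, and $m\geq3$. Lemmas~\ref{lem:hopf}--\ref{lem:II} give (I) or (II), with locally constant principal curvatures, on a dense open subset of $M$.

By continuity $A\xi=\alpha\xi$ everywhere. Since $\alpha$ and the characteristic polynomial of $A|_D$ are smooth, they are constant. So the type is the same throughout, and the descriptions in Lemmas~\ref{lem:I} and \ref{lem:II} hold near every point. They identify the metric and the shape operator of $M$ with those of a model. Lemma~\ref{lem:cauchy}(a) then identifies the ambient metrics. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose $\bM$ is complete and $M$ is semi-parallel. We may assume that $\bM$ is simply connected. The tensors $g_t$ are defined for all $t\in\R$, and by Lemma~\ref{lem:cauchy}(a) they agree with those of the model as long as the model is defined. So no coefficient of the level metrics in \eqref{eq:modelI} or \eqref{eq:modelII} can blow up at finite distance from $M$.

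\medskip
\textbf{Type (II).} Let $\kappa>0$. For $r\geq r_0$, we have $u'\geq r_0$ and
\[
0<u''\leq(r/r_0)^{m-1}e^{-2\kappa r_0(r-r_0)} .
\]
So $u$ exists on $[r_0,\infty)$ and the distance $\int\sqrt{u''}\,dr$ is finite, while $ru'\to\infty$.

Let $\kappa<0$. Since $((u')^m-r^m)'=mr^{m-1}(e^{-2\kappa u}-1)$, as $r$ decreases from $r_0$ the function $u$ stays negative, and $(u')^m-r^m$ is positive and grows. So $u$ exists on $(0,r_0]$ with $0<u''\leq1$, while $u'/r\to\infty$ as $r\to0$. Both signs are therefore impossible.

\medskip
\textbf{Type (I) with $\alpha=\lambda$.} Here
\[
\Theta(s)=s\{1+c\,(ms+s^{-m}-m-1)\},\quad c=-\frac{\kappa}{2m(m+1)\lambda^2}.
\]
If $\kappa<0$, then $\Theta\geq s$. So $s=0$ is at finite distance, and $\Theta\to\infty$ there. This is impossible.

If $\kappa>0$, then $\Theta$ has simple zeros $s_1<1<s_2$, both at finite distance. A normal geodesic reaches them at points $p_1,p_2\in\bM$. The fibre translations of the model are generated by the Killing field $K$ dual to $\Theta\eta$. On a simply connected analytic manifold, local Killing fields extend globally \cite{nomizu}. So $K$ extends to $\bM$.

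We have $|K|^2=\Theta$. From $d(\Theta\eta)=\Theta'ds\wedge\eta+2\lambda\Theta\omega_B$, the rotation speeds of $\bn K$ are $|\lambda\Theta'|$ on one plane and $|\lambda|\Theta/s$ on its complement. Thus $K$ vanishes at $p_i$, where $\bn K$ rotates a single plane. An isometry is determined by its $1$-jet at one point, so the flow of $K$ has least period $2\pi/|\lambda\Theta'(s_i)|$, for both $i$. Hence $\Theta'(s_1)=-\Theta'(s_2)$.

By \eqref{eq:modelI}, $2\lambda^2\Theta'(s_i)=\kappa_B-\kappa s_i$. So $\kappa_B=\kappa s_0$, where $s_0=(s_1+s_2)/2$. Integrating the differential equation in \eqref{eq:modelI}, we obtain
\[
0=\int_{s_1}^{s_2}s^{m-1}(s_0-s)\,ds<0 ,
\]
a contradiction. \qed

\section{Pseudo-parallel hypersurfaces in reducible symmetric spaces}
Let $\bM=\R^k\times\bM_1\times\dots\times\bM_l$, where $l\geq1$, the $\bM_i$ are non-flat irreducible symmetric spaces, and there are at least two nontrivial factors. Write $T_x\bM=\p_0\oplus\dots\oplus\p_l$, and denote components by subscripts. We assume that $M$ is \emph{full}: no open part of $M$ is tangent to a nonzero parallel distribution of $\bM$.

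After shrinking, $N_i\neq0$ whenever $\p_i\neq0$. Then $T$ projects onto each $\p_i$, and
\begin{equation}\label{eq:full}
\bR(T,T)N_1\neq0,\qquad (T\wedge N)\cap\bigoplus_i\Lambda^2\p_i=0 .
\end{equation}
If $\bM$ has rank two, we write $\bM=\bM_1\times\bM_2$ with factors of rank one, allowing $\bM_2=\R$. In that case we put
\[
N=\cos\theta\,n_1+\sin\theta\,n_2,\quad e=-\sin\theta\,n_1+\cos\theta\,n_2,\quad T_i=T\cap\p_i ,
\]
with unit vectors $n_i\in\p_i$ and $0<\theta<\pi/2$.

\subsection{The case: $M$ is totally umbilical}
This case is known (cf. \cite{chen,nik}). We include an argument that uses only $N_i\neq0$.

\begin{lemma}\label{lem:redU}
$\bM$ is $Q^p_c\times\R$ or $Q^p_c\times Q^q_{-c}$.
\end{lemma}
\begin{proof}
Let $A=\lambda I$ and $G=\grad\lambda$. Then $\bR(X,Y)N=(X\wedge Y)G$, so $G\neq0$ by \eqref{eq:full}. A maximal abelian subspace containing $G$ therefore meets $T$ only in $\R G$. Hence the rank is two. For $X\in T_i$, the equation with $Y=e$ reads
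\[
(-1)^i\sin\theta\cos\theta\,\bR(X,n_i)n_i=\la e,G\ra X-\la X,G\ra e .
\]
The left side lies in $\p_i$, so $\la X,G\ra=0$. Thus the Jacobi operators of $n_1,n_2$ are opposite scalars on $T_1,T_2$. As the factors have rank one, the lemma follows.
\end{proof}

\subsection{The case (A)}
\begin{lemma}\label{lem:redA}
In case \emph{(A)}, $f\neq0$ and $M$ is as in Theorem~\ref{thm:sym}\emph{(d)}.
\end{lemma}
\begin{proof}
By \eqref{eq:full}, $\bR(V,W)=0$. For $i\geq1$, the projections $V_i,W_i$ span $\p_i$ and $\bR(V_i,W_i)=0$. The Bianchi identity gives $\bR(\p_i,V_i)W_i=0$, and taking the trace gives $V_i\perp W_i$. By irreducibility, $V_i=0$ or $W_i=0$. So the tangential part of $N_i$ lies in $W$ or in $V$ respectively. For $i\neq j$, these tangential parts have inner product $-|N_i|^2|N_j|^2\neq0$. Hence the same alternative holds for all $i\geq1$, and we may assume $V\subset\p_0$.

If $W=\ker A$, then $\bn_XN_1=-(AX)_1=0$ for all $X$, contrary to \eqref{eq:full}. So $V$ is an eigenspace, with eigenvalue $\lambda$, say. Let $X$ be a section of $V$ and $Y\in W$. Then $\bn_YX=\nabla_YX\in T\cap\p_0$. We claim that this vector lies in $V$.

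If $W$ contains several eigenspaces, they are pairwise linked. Applying \eqref{eq:basic} to a vector of $T\cap\p_0$ shows that this vector is orthogonal to $W$, which proves the claim. If $A=\mu$ on $W$, the Codazzi equation gives $(\lambda-\mu)(\nabla_YX)_W=(X\mu)Y$. The left side lies in $\p_0$ and $W\not\subset\p_0$. So $X\mu=0$, and the claim follows again.

If $\lambda=0$, the Codazzi equation also gives $\bn_VV\subset V$. Then $V$ is a fixed subspace of $\R^k$, contrary to fullness. Hence $\lambda\neq0$, $A=\mu\neq0$ on $W$, and $f=\lambda\mu\neq0$.

By the claim, $W$ is integrable and $V$ is constant along each leaf. So each leaf is a totally umbilical hypersurface, with normal $N$, in a totally geodesic $\R^{k-\dim V}\times\bM_1\times\dots\times\bM_l$. By Lemma~\ref{lem:redU}, this space is $\R\times Q^p_c$. Thus $V=T\cap\p_0$, and $n=N_0/|N_0|$ is constant along $W$. The leaves of $V$ are the fibres of $M\to Q^p_c$. They are totally umbilical hypersurfaces in $\R^k$ with normal $n$.

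Let $y$ run over one leaf of $V$. The leaf of $W$ through $y$ is a graph $x\mapsto(y+h(y,x)n(y),x)$. For fixed $x$, these points lie on a leaf of $V$ with normal $n(y)$. Hence $h$ is independent of $y$.
\end{proof}

\subsection{The case (B)}
\begin{lemma}\label{lem:redB}
In case \emph{(B)}, either $\bM=Q^p_c\times\R$, or $f\neq0$ and $M$ is as in Theorem~\ref{thm:sym}\emph{(e)} or \emph{(f)}.
\end{lemma}
\begin{proof}
By (B2), a maximal abelian subspace through a vector of $T\setminus(V\cup W)$ meets $T$ in a line. So the rank is two.

Suppose $\bM_2=\R$. Let $X\mapsto\tilde X$ be the inverse of the projection $\p_1\to T$. By (B1), $\tilde X\wedge\tilde Y\in\h$ for all $X\in V$ and $Y\in W$. The quaternionic and Cayley spaces have no such elements. For a complex space form of complex dimension at least two, we would get distinct complex lines with a common nonzero vector. So $\bM_1=Q^p_c$.

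Now suppose $T_1,T_2\neq0$. Since $\bR(T_1,T_2)=0$, (B2) shows that the blocks are $T_1+T_2$ and $\R e$. By (B1) and \eqref{eq:full}, $T_i\wedge n_i\subset\h$. These elements generate $\mathfrak{so}(\p_i)$, so $\bM_i$ has constant curvature $c_i\neq0$. Let $Ae=\mu e$. From \eqref{eq:basic} and $\bn N=-A$, we obtain
\begin{equation}\label{eq:R1}
f-\mu A=c_1\sin^2\theta\ \text{ on }T_1,\quad f-\mu A=c_2\cos^2\theta\ \text{ on }T_2,\quad \grad\theta=-\mu e .
\end{equation}
Whenever $A=\lambda_i$ on $T_i$ for both $i$, we have $\nabla e=\lambda_1\tan\theta$ on $T_1$ and $\nabla e=-\lambda_2\cot\theta$ on $T_2$. Writing a prime for the derivative along $e$, the Codazzi equation then gives
\begin{equation}\label{eq:R2}
\lambda_1'=a_1\tan\theta,\quad\lambda_2'=-a_2\cot\theta,\quad\text{where }a_i=f-c_i-\lambda_i^2 .
\end{equation}

\medskip
\textbf{Case 1.} $\mu\neq0$.

Since $\theta$ is not constant, we may assume $c_1\sin^2\theta\neq c_2\cos^2\theta$. By \eqref{eq:R1}, $T_1$ and $T_2$ are distinct eigenspaces. They lie in one block, so $f=\lambda_1\lambda_2\neq0$. Now \eqref{eq:R1} becomes
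\[
\mu=\lambda_1\sin^2\theta+\lambda_2\cos^2\theta+\rho,\qquad
\rho=\frac{a_1\sin^2\theta}{\lambda_1}=\frac{a_2\cos^2\theta}{\lambda_2}.
\]
By \eqref{eq:R2}, $\lambda_1'/\lambda_1=-\lambda_2'/\lambda_2=\rho/(\sin\theta\cos\theta)$. Hence $f'=0$, $a_1'=-2\lambda_1a_1\tan\theta$ and $a_2'=2\lambda_2a_2\cot\theta$. If $\rho\neq0$, the logarithmic derivatives of the two expressions for $\rho$ differ by $4\mu/(\sin\theta\cos\theta)\neq0$, which is absurd. So $a_1=a_2=0$. By the Gauss equation and Schur's lemma, $M$ has constant curvature $f$.

\medskip
\textbf{Case 2.} $\mu=0$.

Here $\theta$ is constant and $f=c_1\sin^2\theta=c_2\cos^2\theta\neq0$. Suppose $T_1+T_2$ is the sum of two eigenspaces $V',V''$. If $\dim M=3$, all principal curvatures are simple, and $M$ has constant curvature by \eqref{eq:basic}. Otherwise, say, $\dim T_1\geq2$. By \eqref{eq:full}, $\bR(V',V'')=0$. The projections of $V',V''$ span $T_1$ and have zero wedge product, so one of them vanishes, say $V''\subset T_2$. Then $\bR(V',V'')=0$ forces $V''=T_2$.

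We may therefore assume that $A=\lambda_i$ on $T_i$, with $\lambda_1\lambda_2=f$ or $\lambda_1=\lambda_2$. The equation $\bn N=-A$ shows that $n_i$ descends locally to a unit gradient field $\grad t_i$ on $\bM_i$. The level sets of $t_1,t_2$ are umbilical, with principal curvatures $\lambda_1/\cos\theta$ and $\lambda_2/\sin\theta$. Each $\lambda_i$ is a function on $\bM_i$, so the relation between them makes them constant on these level sets. Moreover, $M$ is a level set of $t_1\cos\theta+t_2\sin\theta$, and $\tan^2\theta=c_2/c_1$.

If $\lambda_1\lambda_2=f$, this is the first alternative in (f). If $\lambda_1=\lambda_2$, we use \eqref{eq:R2}, which now reads
\begin{equation}\label{eq:R3}
\lambda_1'=-f\cot\theta-\lambda_1^2\tan\theta,\quad\lambda_2'=f\tan\theta+\lambda_2^2\cot\theta .
\end{equation}
It gives $\lambda_1^2=-f$, hence $\lambda_1'=0$ and $\theta=\pi/4$. This is the second alternative.
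\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}
Given a nonempty open subset of $M$, take a parallel distribution of $\bM$ of largest rank that is tangent to some open part of it. Locally, this part is a product $M'\times\bM''$, where $M'\subset\bM'$ is full and pseudo-parallel. If $\bM''$ is not a point, then \eqref{eq:basic} with $Y$ tangent to $\bM''$ gives $f=0$ wherever $A\neq0$. So $M'$ is then semi-parallel.

If $\bM'$ is flat or irreducible, Theorems~\ref{thm:irr} and \ref{thm:lo} give (a) or (c). Otherwise Lemmas~\ref{lem:redU}--\ref{lem:redB} apply. Cases (c)--(f) arose only at non-umbilical points with $f\neq0$, which proves the assertion on semi-parallel hypersurfaces.

For the converse, only (d) and (f) need comment. In (d), $A$ is scalar on the $y$-directions and on the $x$-directions, and $\bR$ vanishes on mixed pairs. So Lemma~\ref{lem:basic} applies, with $f$ the product of the two scalars. In (f), put $f=c_1c_2/(c_1+c_2)$. Then $Ae=0$, and \eqref{eq:basic} holds for pairs containing $e$. It remains to see that $\lambda_1=\lambda_2$ or $\lambda_1\lambda_2=f$ everywhere. The former is clear for the second alternative, where the level sets are horospheres. For the first alternative, the latter holds at $t_1=t_2=0$, and it persists because \eqref{eq:R3} gives
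\[
(\lambda_1\lambda_2-f)'=(\lambda_2\cot\theta-\lambda_1\tan\theta)(\lambda_1\lambda_2-f).
\]
The proof is complete. \qed

\section{Recurrent hypersurfaces}
A hypersurface is \emph{recurrent} if $\nabla A=\vartheta\otimes A$ for some $1$-form $\vartheta$. Loo \cite[Section 5]{loo} showed that this condition implies $R\cdot A=0$. Together with Theorems~\ref{thm:lo}, \ref{thm:main}, \ref{thm:qk} and \ref{thm:irr}, this extends the corollary in \cite{loo} as follows.

\begin{corollary}
None of the following contains a recurrent hypersurface: a manifold as in Theorem~\ref{thm:main}; a quaternionic K\"ahler manifold of dimension at least eight with nonzero scalar curvature; an irreducible symmetric space of non-constant curvature.
\end{corollary}

\end{document}
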